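\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bU}{\mathbf U}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short construction of solitons escaping a potential well\\ for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naumkin and Rapha\"el constructed solutions of the mass-subcritical focusing NLS equation with a potential that converge to a soliton escaping along a hyperbolic or parabolic orbit. We give a short proof of their theorem, with a factor $2$ restored in its force law. The original proof corrects the soliton profile to arbitrarily high order. Ours uses the ground state itself, except for parabolic motion in an exponentially decaying potential, where one linear correction is enough.
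\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

This paper is concerned with the equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u+Vu+|u|^{p-1}u=0,\qquad x\in\R^d,\quad d\ge1,\quad 1<p<1+\tfrac4d,
\end{equation}
where $V$ is real and bounded. We use the standard Cauchy theory \cite{Caz,Kato}. An $H^1$ datum generates a solution in $C(\R;H^1)$, which is unique in $L^\infty_{\rm loc}H^1\cap W^{1,\infty}_{\rm loc}H^{-1}$ and is bounded in $H^1$ in terms of the norm of the datum. It conserves $\|u\|_2$ and
\[
E(u)=\int\tfrac12|\nabla u|^2-\tfrac12V|u|^2-G(u),\qquad G(u)=\tfrac1{p+1}|u|^{p+1}.
\]
For $H^2$ data it belongs to $C(\R;H^2)\cap C^1(\R;L^2)$.

Let $Q\in H^1$ be the positive radial solution of $\Delta Q-Q+Q^p=0$, and $M=\|Q\|_2^2$. For some $\mathcal A>0$ one has \cite{Caz,GNN}
\[
Q(x)\sim\mathcal A|x|^{-\frac{d-1}2}e^{-|x|}\quad(|x|\to\infty),\qquad |\nabla^mQ(x)|\le Ce^{-|x|}\quad(m\le2).
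\]
If $V=0$, the boosts of $e^{it}Q$ are solitons moving along straight lines. Solutions converging to a sum of solitons are obtained by solving backwards in time and passing to the limit \cite{Merle,MM06}. Interactions strong enough to bend the trajectories were treated in \cite{KMR} for the Hartree equation and in \cite{Ng} for NLS.

\subsection{Potential/soliton interaction}

A soliton in a slowly varying potential follows Newton's law for a long but finite time \cite{BJ,FGJS,HZ}. Naumkin and Rapha\"el \cite{NR} found solutions that follow an escaping orbit for all positive times. Their proof adapts \cite{KMR}. It builds two hierarchies of corrections to $Q$, solves the resulting modulation systems from infinity, and needs sharp asymptotics of the interaction integral. We know of no other proof. Related results on a soliton leaving a rapidly decaying potential are in \cite{BLM,CM}, and two solitons with a delta potential are studied in \cite{GI}.

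We prove the theorem of \cite{NR} without these three ingredients. No lemma of \cite{NR} is used. Besides the facts above, the only input is Weinstein's inequality \eqref{wein}.

\subsection{Assumptions on the potential}

In \cite{NR} the soliton has a scale $\lambda$ and the potential $\mathcal V$ satisfies $\lambda^2\sup\mathcal V<1$. The change $u\mapsto\lambda^{2/(p-1)}u(\lambda^2t,\lambda x)$, $V(x)=\lambda^2\mathcal V(\lambda x)$ reduces this to $\lambda=1$, which we assume throughout. We need only the following part of \cite[Condition 1.1]{NR}, and we do not need \cite[Condition 1.3]{NR}.

\begin{condition}\label{cond}
$V\in C^\infty(\R^d)$ is radial and $\sup V<1$. For large $r=|x|$:

\noindent 1. $V,V',V''$ are monotone and $O(r^{-\rho})$ for some $\rho>0$.

\noindent 2. $V=V_+$ or $V=V_-$, where $V_\pm=\kappa r^{1-d}e^{-2r\pm H(r)}$, $H\ge0$, and $H,H'$ are monotone. We put $a=2$ for $V_-$, and $a=2-\lim H(r)/r\in[0,2]$ for $V_+$.

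\noindent 3. If $a=0$, then $V=e^{-h}$ with $0\le h=o(r)$ and $|h^{(m)}|\le Cr^{-1}|h^{(m-1)}|$ for $m=1,2$.
\end{condition}

\begin{definition}\label{def}
Let $c_*>0$. For large $r$ we set
\[
\bU=V\quad(a=0),\qquad \bU=c_*V\quad(0<a<2),\qquad \bU=c_*\Gamma(r)r^{1-d}e^{-2r}\quad(a=2).
\]
Here $\Gamma$ is the constant
\[
I=\int\big(\mathcal A^2V(z)+\kappa_*Q^2(z)\big)e^{2z_1}\,dz,\qquad\kappa_*=\lim_{r\to\infty}r^{d-1}e^{2r}V(r),
\]
if this integral converges absolutely. Otherwise $\Gamma(r)=\kappa r^{\frac{d-1}2}\int_1^{r-1}(s(r-s))^{-\frac{d-1}2}e^{\pm H(s)}ds$.
\end{definition}

Up to normalization this is \cite[Definition 1.2]{NR}, with its cases regrouped. (When $H$ is bounded, $V$ has both forms, and we take the formula given there for $V_-$.) In \cite{NR} the constant $c_*$ is explicit; we allow any value.

\subsection{Statement of the result}

The limiting system and its first integrals are
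\begin{equation}\label{ode}
\dot\chi^\infty=2\beta^\infty,\quad\dot\beta^\infty=\nabla\bU(\chi^\infty),\qquad E_0=|\beta^\infty|^2-\bU(\chi^\infty),\quad\mu=|\chi^\infty\wedge\beta^\infty|.
\end{equation}

\begin{theorem}\label{thm}
Assume Condition \ref{cond}, and let $(\chi^\infty,\beta^\infty)$ solve \eqref{ode} with $r^\infty=|\chi^\infty|\to\infty$ as $t\to+\infty$.

\noindent (i) Positive energy. If $E_0>0$, there are a solution $u\in C(\R;H^1)$ of \eqref{nls} and $\gamma(t)\in\R$ such that
\[
\lim_{t\to+\infty}\big\|u(t)-e^{i\gamma(t)+i\beta^\infty(t)\cdot x}Q(x-\chi^\infty(t))\big\|_{H^1}=0.
\]
(ii) Zero energy. Let $E_0=0$ and $V\ge0$ for large $r$. If $a=0$, assume also
\begin{equation}\label{mu}
\limsup_{r\to\infty}\frac{\mu^2}{r^2V(r)}<1.
\end{equation}
Then there are a solution $u\in C(\R;H^1)$ of \eqref{nls}, $\gamma(t)\in\R$ and $\chi(t)\in\R^d$ such that
\[
\lim_{t\to+\infty}\big\|u(t)-e^{i\gamma(t)+i\beta^\infty(t)\cdot x}Q(x-\chi(t))\big\|_{H^1}=0,\qquad\lim_{t\to+\infty}\frac{|\chi(t)|}{|\chi^\infty(t)|}=1.
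\]
\end{theorem}

\noindent\emph{Comments on the result.} This is \cite[Theorem 1.5]{NR}. For $a>0$ it contains the statement printed there. For $a=0$ the wording differs in two respects.

\smallskip\noindent\emph{1. The force.} For $a=0$ the system printed in \cite{NR} is $\dot\beta=\frac12\nabla V$. The extra factor arises in \cite[Section 2.1]{NR}, where $-\int(B\cdot y)Q\nabla Q\,dy$ is evaluated as $MB$; its value is $\frac12MB$. As a check, for linear $V$ the function $e^{i\gamma+i\beta\cdot x}Q(x-\chi)$ can solve \eqref{nls} only if $\dot\beta=\nabla V$. We prove the corrected statement.

\smallskip\noindent\emph{2. The angular momentum.} The proof in \cite[Section 2.3]{NR} takes either $\mu=0$ or $V\ge cr^{-2+\nu}$ with $\nu>0$. Both imply \eqref{mu}, which also admits the spiral orbits of inverse-square tails. The only escaping orbits left out are those for which the upper limit in \eqref{mu} equals $1$. The wording of \cite{NR} does not exclude them, but they are treated neither there nor here. We do not expect the conclusion for all of them. For $V=\mu^2r^{-2}\exp(r^{-3})$ and $d\ne4$, the driving term $V-\mu^2/r^2\asymp r^{-5}$ is smaller than the effect of the width of the soliton, which has order $r^{-4}$.

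\smallskip\noindent\emph{3. Overview of the proof.} The momentum has to be localized away from the well. This produces an error $C(\dot r/r)\|\e\|_{H^1}^2$ in the energy estimate for the remainder $\e$, where $r$ is the distance to the well. In \cite{NR}, for slowly decaying $V$, the constant $C$ is beaten by making $\e$ decay like an arbitrarily high power of $r$. We compute the constant instead. For a velocity field close to a dilation between the well and the soliton, the energy of $\e$ loses only a factor $r^{2+\sigma}$, with $\sigma$ small, and $Q$ is then accurate enough. The center is defined by integrating the local mean velocity, so this case needs no implicit function theorem.

For $E_0=0<a$ the soliton sees the core of the potential. We replace $Q$ by $(-\Delta+1-V)^{-1}Q^p$. Energy conservation and one virial identity then give the logarithm of the speed, which is all that (ii) requires.

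Several tools are borrowed. Combining Ehrenfest's identities with Weinstein's inequality is due to Bronski and Jerrard \cite{BJ}, and the averaged potential appears in \cite{HZ}. A cutoff close to $x/t$, whose loss is tracked sharply, was used by Martel and Merle for the wave equation \cite{MM16}; see also Graf's vector field \cite{Graf}. Correcting a momentum parameter by a localized quadratic term follows Jendrej \cite{Jen}. Gustafson and Inui \cite{GI} adapted the translation mode to a potential, using an eigenfunction where we use the resolvent.

\smallskip
Section \ref{s2} introduces the profiles. Section \ref{s3} derives the theorem from a priori estimates, which are proved in Section \ref{s4}. Sections \ref{s5} and \ref{s6} prove two auxiliary lemmas.

\subsection*{Notations}
We write $(f,g)=\Re\int f\bar g$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Given a center $\chi$, we put $r=|\chi|$ and $y=x-\chi$, and $Q$ stands for $Q(y)$. The symbol $o(1)$ denotes a quantity bounded by a fixed function of $r$ that tends to $0$ at infinity. These functions, and all constants, are independent of the final time and final radius chosen below.

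\section{Approximate solutions}\label{s2}

\subsection{The averaged potential}

Let $U(\chi)=M^{-1}\int V(\chi+y)Q^2(y)\,dy$. This function is radial.

\begin{lemma}\label{tail}
There is $\sigma>0$ such that the following holds for large $r$ and $m=0,1,2$.

\noindent(a) $|V^{(m)}|\le Cr^{-m-2\sigma}$. If $a=0$, then $|V^{(m)}|\le Cr^{-m-2\sigma}\sqrt V$, $V'/V\to0$ and $U/V\to1$.

\noindent(b) If $a>0$, then $|V|+|V'|+|\bU|+|\bU'|\le e^{-(a+o(1))r}$. Under the assumptions of Theorem \ref{thm}(ii), moreover, $\mu=0$, $\bU=e^{-(a+o(1))r}$ and $U\ge e^{-(a+o(1))r}$.
\end{lemma}

The proof is in Section \ref{s5}. The speed of the soliton is measured by the nonincreasing function
\[
w(r)=1\quad(E_0>0),\qquad w(r)=\sqrt{V(r)}\quad(E_0=a=0),\qquad w(r)=e^{-ar/2}\quad(E_0=0<a).
\]
In the first two cases the logarithmic derivative of $r^{-m-2\sigma}w$ tends to $0$. Hence, for large $r$,
\begin{equation}\label{slow}
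|\nabla^mV(\chi+y)|\le Cr^{-m-2\sigma}w(r)e^{|y|/2},\qquad y\in\R^d,\quad m=0,1,2.
\end{equation}

\subsection{The linearized energy}

Let $f(u)=|u|^{p-1}u$, so that $f'(Q)\xi=Q^{p-1}(p\Re\xi+i\Im\xi)$, and let $L=-\Delta+1-f'(Q)$. With $q=\min(p,2)$ and $\|\xi\|_{H^1}\le1$, Taylor's formula and Sobolev's inequality give
\begin{gather}
|f(Q+\xi)-Q^p-f'(Q)\xi|\le C(|\xi|^q+|\xi|^p),\label{tay1}\\
\int G(Q+\xi)=\int G(Q)+(Q^p,\xi)+\tfrac12(f'(Q)\xi,\xi)+O(\|\xi\|_{H^1}^{q+1}).\label{tay2}
\end{gather}
Weinstein's inequality \cite{W85,W86}, which relies on the nondegeneracy of $Q$ \cite{Kw}, states that
\begin{equation}\label{wein}
(L\e,\e)+C\cN(\e)\ge c\|\e\|_{H^1}^2,\qquad\cN(\e)=(\e,Q)^2+(\e,iQ)^2+|(\e,yQ)|^2,
\end{equation}
for some $c,C>0$ and all $\e\in H^1$. For a real vector field $B$ put
\[
\cQ_B(\e)=\int\big(|\nabla\e+iB\e|^2+(1-V)|\e|^2\big)-(f'(Q)\e,\e).
\]

\begin{lemma}\label{coer}
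Let $0<c\le\frac12$ and $\Omega=\{|y|\ge cr\}$. If $|B|\le K$ and $B=0$ outside $\Omega$, then
\[
\cQ_B(\e)+C\cN(\e)+o(1)\|\e\|_{H^1}^2\ge\max\Big\{c_0\|\e\|_{H^1}^2,\ \int_\Omega|\nabla\e+iB\e|^2+(1-V)|\e|^2\Big\},
\]
where $c_0,C>0$ depend only on $d,p,K$ and $\sup V$.
\end{lemma}

The proof is in Section \ref{s6}. It will matter that the last integral has coefficient exactly $1$.

\subsection{A linear correction}\label{corr}

This subsection concerns only the case $E_0=0<a$, with $\chi=re_1$. We write $O(w^{s-})$ for a quantity that is $O(w^{s-\theta})$ for every $\theta>0$, and $O(w^{s+})$ for one that is $O(w^{s+\theta})$ for some $\theta>0$. Since $\sup V<1$, the operator $A=-\Delta+1-V$ is positive and invertible. Define the real functions
\[
T=A^{-1}(VQ),\qquad W=Q+T=A^{-1}Q^p,\qquad\cU(r)=(Q^p,T).
\]

\begin{lemma}\label{T}
For some $\alpha>0$, $\|e^{\alpha\langle x\rangle}\partial_r^mT\|_{H^2}=O(w^{1-})$ for $m=0,1,2$. Moreover,
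\[
\cU=w^{2+o(1)},\qquad\cU'=-2(\partial_1(Q^p),W)=O(w^{2-}).
\]
\end{lemma}

\begin{proof}
For small $\alpha\le a/2$, the operator $e^{\alpha\langle x\rangle}Ae^{-\alpha\langle x\rangle}=A+O(\alpha)$ is invertible from $H^2$ to $L^2$. Since $a\le2$ and $|x|+|y|\ge r$, Lemma \ref{tail} gives $\|e^{\alpha\langle x\rangle}Ve^{-|y|}\|_2=O(w^{1-})$. This proves the first claim. Next,
\[
\cU=(W,VQ)=MU+(A^{-1}VQ,VQ).
\]
So $\cU\ge MU\ge w^{2+o(1)}$ and $|\cU|+|\cU'|\le C\int|V|e^{-2|y|}dx=O(w^{2-})$. The formula for $\cU'$ follows by differentiating $\cU=(Q^p,A^{-1}Q^p)-\int Q^{p+1}$.
\end{proof}

Using $|x|+|y|\ge r$ again, we see that a function localized at the well is smaller near the soliton:
\begin{equation}\label{gain}
\|e^{\alpha\langle x\rangle}g\|_2=O(w^{1-})\quad\Longrightarrow\quad\|e^{-s|y|}g\|_2=O(w^{1+})\quad\text{for each }s>0.
\end{equation}

\section{Proof of Theorem \ref{thm}}\label{s3}

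For $E_0=0$ put $\omega=2\sqrt{V-\mu^2/r^2}$ if $a=0$, and $\omega=2\sqrt{\cU/M}$ if $a>0$. In the first case $\omega\asymp w$, by \eqref{mu}.

\begin{lemma}\label{apriori}
(i) Let $E_0>0$. There is $t_0$ such that for every $t_1>t_0$ some solution of \eqref{nls} satisfies
\[
\inf_\gamma\|u(t)-e^{i\gamma+i\beta^\infty\cdot x}Q(x-\chi^\infty)\|_{H^1}\le Ct^{-\sigma},\qquad t_0\le t\le t_1.
\]
(ii) Under the assumptions of Theorem \ref{thm}(ii), there is $R$ with the following property. For every $R_1>R$ there are a solution $u$ and a $C^1$ curve $\chi$ on an interval $[0,t_1]$, along which $r$ increases from $R$ to $R_1$, such that
\[
\inf_\gamma\|u(t)-e^{i\gamma}Q(x-\chi)\|_{H^1}=o(1),\qquad\frac{\dot r}{\omega(r)}=1+o(1)\in[\tfrac12,2].
\]
\end{lemma}

We postpone the proof to Section \ref{s4} and deduce the theorem.

\emph{The radius in case (ii).} Put $Y(r)=\int_R^rds/\omega(s)$. Since $\omega$ is bounded, $t_1\to\infty$ as $R_1\to\infty$. Also $r(t)\to\infty$ and $Y(r(t))/t\to1$ as $t\to\infty$, uniformly in $R_1$.

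If $a=0$, then $\dot r^\infty=\omega(r^\infty)$ for large $t$, so $Y(r^\infty)/t\to1$. As $\omega\asymp w$ and $w$ is nonincreasing,
\[
Y(r')-Y(r)\ge c\,\frac{r'-r}{w(r)}\ge c'\Big(\frac{r'}r-1\Big)Y(r),\qquad r'\ge r.
\]
Hence $r/r^\infty\to1$. If $a>0$, then $\dot r^\infty=2\sqrt{\bU(r^\infty)}$, and both $\omega$ and $\sqrt\bU$ are of the form $e^{-(a/2+o(1))r}$. So $r$ and $r^\infty$ are both equivalent to $\frac2a\log t$. In each case the convergence is uniform in $R_1$.

\emph{Compactness.} We have found solutions $u_n$, times $t_n\to\infty$ and a function $e(t)\to0$ such that
\begin{equation}\label{dist}
\operatorname{dist}_{H^1}(u_n(t),\mathcal S(t))\le e(t),\qquad t_0\le t\le t_n,
\end{equation}
where $\mathcal S(t)\subset H^1$ is compact. In case (i) it is the circle $\{e^{i\gamma+i\beta^\infty\cdot x}Q(x-\chi^\infty)\}$. In case (ii) it is the set of functions $e^{i\gamma}Q(x-\chi)$ with $||\chi|/r^\infty(t)-1|\le e(t)$.

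The $u_n$ are bounded in $L^\infty(\R;H^1)$ and hence, by the equation, in $W^{1,\infty}(\R;H^{-1})$. By Ascoli's theorem, a subsequence satisfies $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t$. By Rellich's theorem $u$ solves \eqref{nls}, and by uniqueness $u\in C(\R;H^1)$. The distance to a compact set is weakly lower semicontinuous, so $u$ satisfies \eqref{dist} for all $t\ge t_0$. This proves (i). In (ii) we have $\beta^\infty\to0$, so the factor $e^{i\beta^\infty\cdot(x-\chi)}$ can be inserted at a cost $o(1)$ in $H^1$. \qed

\section{A priori estimates. Proof of Lemma \ref{apriori}}\label{s4}

All data in this section belong to $H^2$, which justifies the computations. We solve backwards from a time $t_1$, and we take $t_0$ or $R$ large after all other parameters are fixed. For $E_0=0$, time is translated at the end so that $r(0)=R$.

\subsection{Case I: $E_0>0$, or $E_0=a=0$}

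\subsubsection*{Local conservation laws}
Let $j=\Im(\bar u\nabla u)$. For a function $\varphi(t,x)$ and a real vector field $b(t,x)$, bounded together with the derivatives that occur, the local laws of mass and momentum read
\begin{align}
\frac d{dt}\int\varphi|u|^2&=\int\big(\partial_t\varphi\,|u|^2+2\nabla\varphi\cdot j\big),\label{mass}\\
\frac d{dt}\int b\cdot j&=\int\big(\partial_tb\cdot j+2\nabla b[\nabla u]+|u|^2\,b\cdot\nabla V\big)-\mathcal E_b.\label{mom}
\end{align}
Here $\nabla b[z]=\Re\sum_{l,m}\partial_lb_m\bar z_lz_m$ and $\mathcal E_b=\int\big(\frac12|u|^2\Delta\dv b+\frac{p-1}{p+1}|u|^{p+1}\dv b\big)$. Put $D=\nabla-ib$ and $J=j-b|u|^2=\Im(\bar uDu)$. Then
\[
\nabla b[\nabla u]=\nabla b[Du]+(b\cdot\nabla b)\cdot J+\tfrac12\nabla|b|^2\cdot j.
\]
Subtracting \eqref{mom} from \eqref{mass} with $\varphi=\frac12|b|^2$, we obtain
\begin{equation}\label{mod}
\frac d{dt}\,\frac12\int\big(|Du|^2-|\nabla u|^2\big)=\mathcal E_b-\int\big(2\nabla b[Du]+(\partial_tb+2b\cdot\nabla b)\cdot J+|u|^2\,b\cdot\nabla V\big).
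\end{equation}

\subsubsection*{Parameters and bootstrap}
If $E_0>0$, Lemma \ref{tail} shows that $r^\infty$ grows linearly and that the force is integrable in time. So $\dot\chi^\infty\to v\ne0$. We take $(\chi,\beta)(t_1)=(\chi^\infty,\beta^\infty)(t_1)$. If $E_0=0$, we choose $(\chi,\beta)(t_1)$ with
\[
r=R_1,\qquad|\beta|^2=U(\chi),\qquad|\chi\wedge\beta|=\mu,\qquad\chi\cdot\beta>0.
\]
This is possible by \eqref{mu}, since $U/V\to1$. In both cases let $u(t_1)=e^{i\beta\cdot y}Q$, so that $\|u\|_2^2=M$.

Let $\eta=\eta_0(|y|/r)$, where $\eta_0$ is smooth, $0\le\eta_0\le1$, $\eta_0=1$ on $[0,\frac14]$ and $\eta_0=0$ on $[\frac12,\infty)$. For $t\le t_1$ we \emph{define} $\chi$ and $\beta$ by the ordinary differential equation
\begin{equation}\label{center}
\dot\chi=2\beta,\qquad\beta=\frac1{M_\eta}\int\eta\,j,\qquad M_\eta=\int\eta|u|^2.
\end{equation}
This agrees with the value of $\beta(t_1)$. Write $u=e^{i\gamma+i\beta\cdot y}(Q+\e)$, with $\gamma=\arg\int e^{-i\beta\cdot y}uQ$. Then
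\begin{equation}\label{orth}
\e(t_1)=0,\qquad(\e,iQ)=0,\qquad2(\e,Q)=-\|\e\|_2^2.
\end{equation}
Put $\Theta=r^{-1-\sigma}w(r)$. We work on the largest interval ending at $t_1$ on which
\begin{equation}\label{boot}
\|\e\|_{H^1}\le\Theta\qquad\text{and}\qquad
\begin{cases}t\ge t_0,\quad|\chi-\chi^\infty|+t|\beta-\beta^\infty|\le1&\text{if }E_0>0,\\
r\ge R,\quad|\beta|\le2w,\quad\dot r\ge\omega/2&\text{if }E_0=0.\end{cases}
\end{equation}
On this interval $\dot r\asymp|\beta|\asymp w$, and therefore
\begin{equation}\label{int}
\int_t^{t_1}\Theta^2\,dt\le C\int_r^\infty s^{-2-2\sigma}w(s)\,ds\le Cr^{-\sigma}\Theta.
\end{equation}
Since $w=e^{-o(r)}$, on any set $\Omega=\{|y|\ge cr\}$ the functions $Q$ and $\nabla Q$ are negligible compared with all powers of $\Theta$. In particular $\|u\|_{H^1(\Omega)}+\|u\|_{L^{p+1}(\Omega)}\le C\Theta$.

\subsubsection*{Control of the modulation parameters}
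By \eqref{slow}, $\|(\nabla^mV-\nabla^mV(\chi))Q\|_2\le Cr^{-m-\sigma}\Theta$ for $m=0,1$. Together with \eqref{orth} this gives
\begin{equation}\label{lin}
(VQ,\e)=o(\Theta^2),\qquad(Q\nabla V,\e)=o(\Theta^2/r).
\end{equation}
Suppose that a bounded field $b$ is constant on $\{|y|\le cr\}$ and satisfies $b\cdot x=0$ on $\{|x|\le cr\}$. Then
\begin{equation}\label{force}
\int|u|^2\,b\cdot\nabla V=M\,b(\chi)\cdot\nabla U(\chi)+o\big(\|b\|_\infty\Theta^2/r\big).
\end{equation}
Indeed, expand $|u|^2=Q^2+2Q\Re\e+|\e|^2$. In the first two terms we may replace $b$ by $b(\chi)$ and use \eqref{lin}. For the third, $|b\cdot\nabla V|\le C\|b\|_\infty r^{-1-2\sigma}$ everywhere, because $V$ is radial.

Apply \eqref{mass} with $\varphi=\eta$, and \eqref{mom} and \eqref{force} with $b=\eta e_m$. Every term containing a derivative of $\eta$ is $O(\Theta^2/r)$. Thus $\dot M_\eta=O(\Theta^2/r)$ and $\frac d{dt}(M_\eta\beta)=M\nabla U+O(\Theta^2/r)$. Since $M_\eta=M+O(\Theta^2)$ and $\nabla U=O(r^{-1-2\sigma}w)$,
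\begin{equation}\label{newton}
\dot\beta=\nabla U(\chi)+O(\Theta^2/r),\qquad\text{and in particular}\quad\dot\beta=o(w/r).
\end{equation}
Next let $X=\int\eta\,y|u|^2$, so that $X(t_1)=0$. By \eqref{mass} and \eqref{center},
\[
\dot X=2\int\eta(j-\beta|u|^2)+O(\Theta^2)=O(\Theta^2).
\]
On the other hand $X=2(\e,yQ)+O(r\Theta^2)$, and $r\Theta=o(1)$. By \eqref{int}, $(\e,yQ)=o(\Theta)$. With \eqref{orth}, this gives
\begin{equation}\label{N}
\cN(\e)=o(\Theta^2).
\end{equation}

\subsubsection*{The velocity field}
For small $\delta>0$ we construct a field $b$ and a number $c=c(\delta)\le\frac14$ such that
\begin{gather}
b=\beta\ \text{ on }\{|y|\le cr\},\qquad b\cdot x=0\ \text{ on }\{|x|\le cr\},\qquad|\nabla^mb|\le C_\delta wr^{-m}\quad(m\le3),\label{b1}\\
2\nabla b[z]\le(1+C\delta)\frac{\dot r}r|z|^2,\qquad|\partial_tb+2b\cdot\nabla b|\le C\delta\,\frac{\dot r}r,\label{b2}
\end{gather}
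with $C$ independent of $\delta$. Take a smooth $\phi$ with $\phi=0$ on $(-\infty,\delta]$, $\phi=1$ on $[1-\delta,\infty)$ and $0\le\phi'\le1+4\delta$. Then $|\phi(s)-s|\le4\delta$ on $[0,1]$.

If $E_0>0$, let $b=\phi(s)\beta$ with $s=v\cdot x/(|v|^2t)$. We have $\chi/t=v+o(1)$, $2\beta=v+o(1)$ and $\dot r/r=(1+o(1))/t$. Then \eqref{b1} and \eqref{b2} follow from \eqref{newton} and
\[
2|\nabla b|\le\frac{2|\beta|}{|v|}\,\frac{\phi'(s)}t,\qquad
\partial_tb+2b\cdot\nabla b=\phi(s)\dot\beta+\frac{\phi'(s)}t\Big(\frac{2\beta\cdot v}{|v|^2}\phi(s)-s\Big)\beta.
\]

If $E_0=0$, write $\beta=kn+\beta^\perp$ with $n=\chi/r$ and $k=\dot r/2$. Define an antisymmetric matrix by $\Lambda z=r^{-1}((n\cdot z)\beta^\perp-(\beta^\perp\cdot z)n)$, so that $\Lambda\chi=\beta^\perp$. Take $g\in C_c^\infty(0,\infty)$ with $g=1$ on $[\frac12,2]$ and $|sg'(s)|\le\delta$; a slowly varying function of $\log s$ will do. Let
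\[
b=k\,\phi(|x|/r)\,n+\beta^\perp+g(|y|/r)\,\Lambda y.
\]
Then $b=\beta$ near $\chi$ and $b=\Lambda x$ near $0$, and \eqref{b1} holds. Since $\Lambda$ is antisymmetric and $|\beta^\perp|\le Ck$,
\[
\nabla b[z]\le\frac{(1+4\delta)k+\delta|\beta^\perp|}r|z|^2\le(1+C\delta)\frac kr|z|^2.
\]
Finally, $|\partial_tb|+|b\cdot\nabla b|\le C_\delta(|\dot\beta|+|\beta|^2/r)=o(w/r)$, because $w\to0$. This proves \eqref{b2}.

\subsubsection*{Control of the error $\e$}
Let $\Omega=\{|y|\ge cr\}$ and
\[
F=E(u)+\frac12\int\big(|Du|^2-|\nabla u|^2\big)+\frac M2U(\chi)-\int\Big(\frac12|\nabla Q|^2-G(Q)\Big).
\]
We have $|Du|=|(\nabla+iB)(Q+\e)|$, where $B=\beta-b$ vanishes outside $\Omega$. Add $\frac12(\|u\|_2^2-M)=0$ to $F$ and expand using \eqref{tay2}. The constant terms cancel. By the equation for $Q$, the only linear term left is $-(VQ,\e)$, up to negligible terms on $\Omega$. So \eqref{lin} gives $2F=\cQ_B(\e)+o(\Theta^2)$. In particular $F=o(\Theta^2)$ at $t_1$. By Lemma \ref{coer} and \eqref{N},
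\begin{equation}\label{Fc}
2F+o(\Theta^2)\ge\max\{c_0\|\e\|_{H^1}^2,\ F_\Omega\},\qquad F_\Omega=\int_\Omega|Du|^2+(1-V)|u|^2.
\end{equation}

The derivative $\dot F$ is the right side of \eqref{mod} plus $M\beta\cdot\nabla U$. We estimate its terms.
\begin{itemize}
\item By \eqref{force}, the potential term cancels $M\beta\cdot\nabla U$ up to $o(w\Theta^2/r)$.
\item By \eqref{b1}, $\mathcal E_b=O(wr^{-3}\Theta^2+wr^{-1}\Theta^{p+1})=o(w\Theta^2/r)$.
\item Outside $\Omega$ we have $\nabla b=0$, and the remaining integrand is $\dot\beta\cdot(j-\beta|u|^2)$. Since $\int\eta(j-\beta|u|^2)=0$, its integral is $O(|\dot\beta|\Theta^2)=o(w\Theta^2/r)$.
\item On $\Omega$ we use \eqref{b2} and $|J|\le|u||Du|$. The contribution is at least $-(1+C\delta)(\dot r/r)F_\Omega$, with $C$ independent of $\delta$.
\end{itemize}
Fix $\delta$ so that $C\delta\le\sigma/2$. Then \eqref{Fc} yields
\[
\dot F\ge-\frac{\dot r}r\big((2+\sigma)F+o(\Theta^2)\big),\qquad\text{that is,}\qquad\frac d{dr}\big(r^{2+\sigma}F\big)\ge-o\big(r^{-1-\sigma}w^2\big).
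\]
Integrating up to $t_1$ gives $r^{2+\sigma}F\le o(r^{-\sigma}w^2)$, or $F\le o(\Theta^2)$. By \eqref{Fc}, $\|\e\|_{H^1}=o(\Theta)$.

\subsubsection*{Control of the trajectory}
Let $E_0>0$. By Lemma \ref{tail}, $\dot\beta^\infty=\nabla V(\chi^\infty)+O(t^{-2-2\sigma})$; the error vanishes if $a=0$, and both forces are exponentially small if $a>0$. By \eqref{slow} and \eqref{boot}, $\nabla U(\chi)-\nabla V(\chi^\infty)=O(t^{-2-2\sigma})$. Hence \eqref{newton} gives $|\dot\beta-\dot\beta^\infty|\le Ct^{-2-2\sigma}$, and two integrations give
\[
|\chi-\chi^\infty|+t|\beta-\beta^\infty|\le Ct^{-2\sigma}.
\]

Let $E_0=0$. Since $U$ is radial, \eqref{newton} gives
\[
\frac d{dt}\big(|\beta|^2-U(\chi)\big)=O(w\Theta^2/r),\qquad\frac d{dt}(\chi\wedge\beta)=O(\Theta^2).
\]
By \eqref{int} and the choice of data, $|\beta|^2=V(r)+o(w^2)$ and $|\chi\wedge\beta|=\mu+o(rw)$. Therefore
\[
\dot r^2=4\big(|\beta|^2-|\chi\wedge\beta|^2/r^2\big)=(1+o(1))\,\omega^2.
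\]

In both cases the estimates in \eqref{boot} are strictly improved. So they hold until $t=t_0$, respectively until $r=R$, which is reached in finite time because $\dot r\ge\omega/2$. This proves Lemma \ref{apriori} in Case I.

\subsection{Case II: $E_0=0<a$}

\subsubsection*{Parameters and bootstrap}
We use the notation of Section \ref{corr}. Take $u(t_1)=W+iky_1Q$ with $r=R_1$ and $k=\sqrt{\cU/M}$. The solution is even in $x_2,\dots,x_d$. As long as $r$ is large and $\e$ is small, there are $C^1$ functions $\gamma,r$ such that
\[
u=e^{i\gamma}\psi,\qquad\psi=W+\e,\qquad(\e,iQ)=(\e,y_1Q)=0.
\]
This follows from the implicit function theorem, since the Jacobian of the two conditions in $(\gamma,r)$ is close to $-\operatorname{diag}(M,M/2)$. Split
\[
\e=iky_1Q+\e^\flat,\qquad Mk=-2(\e,i\partial_1Q).
\]
Then $\e^\flat$ is orthogonal to $iQ$, $yQ$ and $i\partial_1Q$, and $\e^\flat(t_1)=0$. We work on the largest interval ending at $t_1$ on which
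\begin{equation}\label{boot2}
r\ge R,\qquad\|\e^\flat\|_{H^1}\le k,\qquad\tfrac12\cU\le Mk^2\le2\,\cU.
\end{equation}
There $k=w^{1+o(1)}$, and both $\e$ and $\xi=T+\e=\psi-Q$ are $O(w^{1-})$ in $H^1$. Since $AW=Q^p$,
\begin{equation}\label{eq}
i\partial_t\e=A\e-N+\nu\psi-i\dot r\,\partial_rW,\qquad N=f(\psi)-Q^p,\quad\nu=\dot\gamma-1.
\end{equation}

\subsubsection*{Control of the modulation parameters}
Pair \eqref{eq} with $g=Q$ and with $g=iy_1Q$. By the orthogonality conditions, the left side is $\dot r\,O(w^{1-})$. By \eqref{tay1}, \eqref{gain} and $\|Vg\|_2=O(w^{1-})$, we have $(A\e-N,g)=(\e,Lg)+O(w^{1+})$. Using $L(iy_1Q)=-2i\partial_1Q$, we find
\[
(M+o(1))\nu=(1+|\dot r|)O(w^{1-}),\qquad\tfrac M2\dot r=Mk+(|\dot r|+|\nu|)O(w^{1-})+O(w^{1+}).
\]
Hence
\begin{equation}\label{rdot}
\nu=O(w^{1-}),\qquad\dot r=2k+O(w^{1+})=(2+o(1))k>0.
\end{equation}

\subsubsection*{Control of the error $\e$}
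Consider the conserved quantity
\[
S=2E(u)+\|u\|_2^2-\int\big(Q^{p+1}-2G(Q)\big)=(A\psi,\psi)-2\int G(\psi)-\int\big(Q^{p+1}-2G(Q)\big).
\]
From $AW=Q^p$, \eqref{tay2} and \eqref{gain},
\begin{align*}
(A\psi,\psi)&=\int Q^{p+1}+\cU+2(Q^p,\e)+(A\e,\e),\\
2\int G(\psi)&=2\int G(Q)+2\,\cU+2(Q^p,\e)+(f'(Q)\e,\e)+O(w^{2+}).
\end{align*}
Also $\cQ_0(\e)=\cQ_0(\e^\flat)+Mk^2+O(w^{2+})$, because $L(iy_1Q)=-2i\partial_1Q$ is orthogonal to $\e^\flat$. Thus
\[
S=\cQ_0(\e^\flat)+Mk^2-\cU+O(w^{2+}),\qquad\|u\|_2^2-M=2(\e^\flat,Q)+O(w^{1+}).
\]
Evaluate the two conserved left sides at $t_1$. Since $w(R_1)\le w(r)$, they are $O(w^{2+})$ and $O(w^{1+})$ respectively. Hence $\cN(\e^\flat)=O(w^{2+})$, and Lemma \ref{coer} gives
\begin{equation}\label{flat}
\tfrac12c_0\|\e^\flat\|_{H^1}^2\le\cU-Mk^2+O(w^{2+}).
\end{equation}

\subsubsection*{The virial identity}
Let $\varphi=\varphi_0(x/\ell)$, where $\varphi_0$ is smooth, $\varphi_0=0$ for $|x|\le1$ and $\varphi_0=1$ for $|x|\ge2$. The number $\ell$ will be fixed below, and the $O$-terms may depend on it. The operator $\Phi=\varphi\partial_1+\frac12\partial_1\varphi$, whose last term is multiplication by $\frac12\partial_1\varphi$, is antisymmetric. Put
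\[
P=(i\e,\Phi\e-2\partial_rW)=Mk+O(w^{2-}),\qquad Z=\Phi W+\partial_rW=(\Phi-\partial_1)Q+(\Phi+\partial_r)T.
\]
By Lemma \ref{T} and $e^{-r}\le w$, we have $\|e^{\alpha\langle x\rangle}Z\|_{H^1}+\|\partial_rZ\|_2=O(w^{1-})$. So \eqref{gain} applies to $Z$. With $\Psi=\Phi\e-\partial_rW=\Phi\psi-Z$,
\[
\tfrac12\dot P=(i\partial_t\e,\Psi)-\dot r\,(i\e,\partial_r^2W).
\]
We insert \eqref{eq} and take its four terms in turn.
\begin{itemize}
\item Since $A\partial_rW=-\partial_1(Q^p)$, we have $(A\e,\Psi)=(A\e,\Phi\e)+(\partial_1(Q^p),\e)$.
\item We have $-(N,\Psi)=-(f(\psi),\Phi\psi)+(Q^p,\Phi\psi)+(N,Z)$. On $\{|x|\le2\ell\}$, $\psi$ is $O(w^{1-})$ in $H^1$ and $Q^p$, $\partial_1(Q^p)$ are $O(w^p)$. Hence
\[
(f(\psi),\Phi\psi)=\Big(\frac12-\frac1{p+1}\Big)\int\partial_1\varphi\,|\psi|^{p+1}=O(w^{2+}),\qquad(Q^p,\Phi\psi)=-(\partial_1(Q^p),\psi)+O(w^{2+}).
\]
Since $|N|\le C(Q^{p-1}|\xi|+|\xi|^p)$, \eqref{gain} and Sobolev's inequality give $(N,Z)=O(w^{2+})$.
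\item By antisymmetry and \eqref{gain}, $\nu(\psi,\Psi)=-\nu(Q+\xi,Z)=O(w^{2+})$.
\item The terms with $\dot r$ add up to $-\dot r(i\partial_rW,\Phi\e)-\dot r(i\e,\partial_r^2W)=\dot r(i\partial_rZ,\e)=O(w^{3-})$.
\end{itemize}
As $(\partial_1(Q^p),\e-\psi)=\frac12\cU'$ by Lemma \ref{T}, we conclude that
\begin{equation}\label{vir}
\dot P=\cU'+2(A\e,\Phi\e)+O(w^{2+}).
\end{equation}
Integration by parts gives
\[
(A\e,\Phi\e)=\int\Re\big(\partial_1\bar\e\,\nabla\varphi\cdot\nabla\e\big)+\big(\tfrac12\varphi\,\partial_1V-\tfrac14\partial_1\Delta\varphi\big)|\e|^2.
\]
The coefficients here are bounded by a number $\delta_\ell$ that tends to $0$ as $\ell\to\infty$, and they decay exponentially in $|x|$. So the part $iky_1Q$ of $\e$ contributes $O(w^{2+})$, and
\begin{equation}\label{comm}
|(A\e,\Phi\e)|\le C\delta_\ell\|\e^\flat\|_{H^1}^2+O(w^{2+}).
\end{equation}

\subsubsection*{Control of the trajectory}
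Let $F=\cU-P^2/M=\cU-Mk^2+O(w^{3-})$. By \eqref{vir},
\[
\dot F=\cU'\Big(\dot r-\frac{2P}M\Big)-\frac{4P}M(A\e,\Phi\e)+O(w^{3+}).
\]
The first term is $O(w^{3+})$ by \eqref{rdot}. Divide by $\dot r=w^{1+o(1)}$, and use \eqref{comm} and \eqref{flat}. Since $c_0$ does not depend on $\ell$, we can fix $\ell$ so large that, for some $\theta>0$,
\[
\Big|\frac{dF}{dr}\Big|\le\frac a2|F|+Ce^{-(a+\theta)r},\qquad|F|\le Ce^{-(a+\theta)r}\ \text{ at }r=R_1.
\]
Gronwall's lemma gives $F=O(w^{2+})$. Hence $Mk^2=\cU+O(w^{2+})$ and, by \eqref{flat}, $\|\e^\flat\|_{H^1}=O(w^{1+})$. This strictly improves \eqref{boot2}, which therefore holds until $r=R$. Finally $\dot r=(1+o(1))\omega$ by \eqref{rdot}, and $\|u-e^{i\gamma}Q\|_{H^1}=O(w^{1-})$. Lemma \ref{apriori} is proved. \qed

\section{Asymptotics of $U$. Proof of Lemma \ref{tail}}\label{s5}

(a) For $m=1,2$ and large $r$, the function $V^{(m)}$ has constant sign and $|V^{(m)}|$ is nonincreasing. Hence
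\begin{equation}\label{mono}
(r-s)|V^{(m)}(r)|\le\int_s^\infty|V^{(m)}|=|V^{(m-1)}(s)|,\qquad s<r\text{ large}.
\end{equation}
Taking $s=r/2$ gives $|V^{(m)}|\le Cr^{-m-\rho}$. If $a=0$, then $|V'/V|\le Ch/r\to0$ and
\[
|V^{(m)}|\le Cr^{-m}(1+h)^mV\le Cr^{-m}V^{3/4}\le Cr^{-m-\rho/4}\sqrt V.
\]
So we may take $\sigma=\min(\rho,1)/8$. Since $V'/V\to0$, the ratio $V(\chi+y)/V(\chi)$ tends to $1$ and is $O(e^{|y|/2})$. Dominated convergence gives $U/V\to1$.

(b) The upper bounds follow from the form of $V$, from \eqref{mono} with $s=r-1$, and from $|\Gamma|+|\Gamma'|\le e^{o(r)}$. Definition \ref{def} also shows that either $\bU=0$ for all large $r$, or $|\bU|=e^{-(a+o(1))r}$ with constant sign. On an escaping orbit of zero energy, $(\dot r^\infty)^2=4(\bU-\mu^2/(r^\infty)^2)$. This forces $\mu=0$ and $\bU>0$.

It remains to bound $U$ from below. Recall that $V\ge0$ outside a ball $K$. If $a<2$, then
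\[
MU\ge c\min_{|y|\le1}V(\chi+y)-Ce^{-2r}\ge e^{-(a+o(1))r}.
\]
Let $a=2$ and $\chi=re_1$. As $r\to\infty$,
\[
r^{d-1}e^{2r}Q^2(x-\chi)\to\mathcal A^2e^{2x_1},\qquad r^{d-1}e^{2r}V(\chi-z)\to\kappa_*e^{2z_1},
\]
and the first limit is uniform on $K$. Split $MU=\int V(x)Q^2(x-\chi)\,dx$ into the regions $K$, $\{x_1<r/2\}\setminus K$ and $\{x_1\ge r/2\}$. In the last one put $x=\chi-z$. Fatou's lemma on the last two regions gives
\[
\liminf_{r\to\infty}r^{d-1}e^{2r}MU(r)\ge I\in(-\infty,+\infty].
\]
If $I$ is finite, then $\Gamma=I$, and $I>0$ because $\bU>0$. In either case $U\ge cr^{1-d}e^{-2r}$. \qed

\section{Coercivity of $\cQ_B$. Proof of Lemma \ref{coer}}\label{s6}

Take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ for $|y|\le cr/2$, $\zeta=0$ on $\Omega$, and $\nabla\zeta=O(1/r)$. On the support of $\zeta$ we have $B=0$ and $V=o(1)$. On the support of $1-\zeta$ we have $Q=o(1)$. Therefore
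\[
\cQ_B(\e)=(L(\zeta\e),\zeta\e)+\int(1-\zeta^2)\big(|\nabla\e+iB\e|^2+(1-V)|\e|^2\big)+o(1)\|\e\|_{H^1}^2.
\]
Apply \eqref{wein} to $\zeta\e$, noting that $\cN(\zeta\e)\le2\cN(\e)+o(1)\|\e\|_2^2$. The integrand above is nonnegative and $\zeta=0$ on $\Omega$, which gives the second bound in the lemma. Since $\sup V<1$ and $|B|\le K$, the integrand is also at least $c'(1-\zeta^2)(|\nabla\e|^2+|\e|^2)$. Adding the term $c\|\zeta\e\|_{H^1}^2$ from \eqref{wein} gives the first bound. \qed

\begin{thebibliography}{99}\small
\bibitem{BLM} L. Baker, X. Li, J. Murphy, Approximate traveling waves for the focusing NLS with an external potential, arXiv:2608.03915.
\bibitem{BJ} J. Bronski, R. Jerrard, Soliton dynamics in a potential, Math. Res. Lett. 7 (2000).
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CM} S. Cuccagna, M. Maeda, On weak interaction between a ground state and a trapping potential, Discrete Contin. Dyn. Syst. 35 (2015).
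\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, I. M. Sigal, Solitary wave dynamics in an external potential, Comm. Math. Phys. 250 (2004).
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. Math. Suppl. Stud. 7A (1981).
\bibitem{Graf} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, Comm. Math. Phys. 132 (1990).
\bibitem{GI} S. Gustafson, T. Inui, Two-solitons with logarithmic separation for 1D NLS with repulsive delta potential, arXiv:2310.08865.
\bibitem{HZ} J. Holmer, M. Zworski, Soliton interaction with slowly varying potentials, arXiv:0709.0478.
\bibitem{Jen} J. Jendrej, Dynamics of strongly interacting unstable two-solitons for generalized Korteweg--de Vries equations, arXiv:1802.06294.
\bibitem{Kato} T. Kato, On nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987).
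\bibitem{KMR} J. Krieger, Y. Martel, P. Rapha\"el, Two-soliton solutions to the three-dimensional gravitational Hartree equation, Comm. Pure Appl. Math. 62 (2009).
\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989).
\bibitem{MM06} Y. Martel, F. Merle, Multi solitary waves for nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).
\bibitem{MM16} Y. Martel, F. Merle, Construction of multi-solitons for the energy-critical wave equation in dimension 5, arXiv:1504.01595.
\bibitem{Merle} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, Comm. Math. Phys. 129 (1990).
\bibitem{NR} I. Naumkin, P. Rapha\"el, On travelling waves of the non linear Schr\"odinger equation escaping a potential well, arXiv:1810.13031.
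\bibitem{Ng} T. V. Nguyen, Existence of multi-solitary waves with logarithmic relative distances for the NLS equation, arXiv:1611.08869.
\bibitem{W85} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985).
\bibitem{W86} M. I. Weinstein, Lyapunov stability of ground states of nonlinear dispersive evolution equations, Comm. Pure Appl. Math. 39 (1986).
\end{thebibliography}
\end{document}
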